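# The Jordan structure of the q-deformed Dynkin operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg and Vassilieva computed a triangular matrix for the action of the $q$-deformed Dynkin operator on the descent algebra. We determine, for every root of unity $q$, whether this matrix can be diagonalized in all degrees: it can if and only if the order of $q$ is $1$, $4$ or a prime. For the remaining prime-power orders we find the exact degree in which diagonalizability first fails. We also show that the complex parameters at which it fails are dense in $\mathbb C$, although only finitely many have any given degree over $\mathbb Q$. Finally, we determine the Jordan form for every rational $q$.

## 1. Introduction

For $I\subseteq[n-1]$, let $\mathbf D_I\in\mathbb C\mathfrak S_n$ be the sum of the permutations with descent set $I$, and let $\mathbf B_I=\sum_{J\subseteq I}\mathbf D_J$. Both families are bases of the descent algebra $\Sigma_n$. The $q$-deformed Dynkin operator is
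$$V_n(q)=\sum_{k=0}^{n-1}(-q)^k\mathbf D_{[k]},\qquad q\in\mathbb C .$$
Jordan blocks refer to left multiplication on $\Sigma_n$. The minimal polynomial is the same on $\mathbb C\mathfrak S_n$, so all statements about diagonalizability and largest blocks hold there too.

Put $d_k=1-q^k$, and put $d_\alpha=\prod_i d_{\alpha_i}$ for a composition $\alpha$.

### Previous results

* The classical identity $V_n(1)^2=nV_n(1)$ gives diagonalizability at $q=1$. Also $V_n(0)=1$.
* Krob, Leclerc and Thibon [KLT, Theorem 5.14] proved diagonalizability for generic $q$. The case $q=-1$ is the diagonalization of Stembridge's map; see [BHW, BHT].
* The main theorem of Grinberg and Vassilieva [GV, Theorem 2] expands $V_n(q)\mathbf B_I$ over the $\mathbf B_K$ with $K\supseteq I$. We restate it in Section 2. For $q\neq1$ it gives the eigenvalues $d_\alpha/d_1$, where $\alpha\vDash n$.
* If $q$ has order $N>1$, the rank of $V_n(q)$ is the number of compositions of $n$ with no part divisible by $N$ ([KT]; [GV, Corollary 4 and its proof]).

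Calderbank, Hanlon and Sundaram [CHS], who introduced the operator, asserted that it is diagonalizable for all $q$. The closing remark of [GV] refutes this with one computer-verified example, $n=7$ and $q=e^{\pi i/3}$. It also asks whether the eigenvalue $0$ is always semisimple. I know of no earlier classification of the failures.

### New results

Let $n_0(q)$ be the least $n$ for which $V_n(q)$ is not diagonalizable, with $n_0(q)=\infty$ if there is none. A **resonance of weight $m$** is a composition $\lambda\vDash m$ with at least two parts such that
$$d_\lambda=d_m\ne0 .$$

The first theorem removes all nonresonant terms from the expansion of [GV].

**Theorem A.** Let $q\in\mathbb C$.

1. Every Jordan block of $V_n(q)$ for the eigenvalue $0$ has size $1$.
2. If $q\ne1$, there is a basis $(x^\alpha)_{\alpha\vDash n}$ of $\Sigma_n$, unitriangular with respect to the $\mathbf B$-basis, such that
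$$V_n(q)\,x^\alpha\in\frac{d_\alpha}{d_1}x^\alpha+\sum_\beta\mathbb C\,x^\beta .$$
Here $\beta$ ranges over the compositions obtained by replacing one or more parts of $\alpha$ by resonances of the same weights.
3. If $n\ge n_0(q)$, then $V_n(q)$ has a Jordan block of size at least $\lfloor n/n_0(q)\rfloor+1$. Hence $V_n(q)$ is diagonalizable if and only if $n<n_0(q)$.

Theorem A is elementary. Part 1 answers the question of [GV] and follows at once from the rank formula. The main work is to prove that resonant terms really occur, which leads to the next two theorems.

**Theorem B.** Let $q$ be a root of unity of order $N$. Then $V_n(q)$ is diagonalizable for all $n$ if and only if $N=1$, $N=4$, or $N$ is prime. Moreover,
$$n_0(q)=\begin{cases}N+4&\text{if }N=2^e,\ e\ge3,\\[2pt] p+\frac{p-1}{2}N&\text{if }N=p^e,\ p\text{ an odd prime},\ e\ge2.\end{cases}$$
For $N\ge6$, we have $n_0(q)\le N+4$ if $2\mid N$, and $n_0(q)\le N+3$ if $3\mid N$.

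**Theorem C.** Let $\mathcal E=\{q\in\mathbb C:n_0(q)<\infty\}$.

1. $\mathcal E$ is dense in $\mathbb C$.
2. $\mathcal E$ consists of algebraic numbers, finitely many of each degree, and is disjoint from $[0,\infty)$.
3. $\mathcal E\cap\mathbb Q=\{-\frac12\}$, and $n_0(-\frac12)=3$.
4. The Jordan form of $V_n(-\frac12)$ is as follows. Take each $\alpha\vDash n$ in which no part $1$ is immediately followed by a part $2$, and let $k$ be its number of parts equal to $3$. For $0\le i\le k/2$, this $\alpha$ contributes $\binom ki-\binom k{i-1}$ blocks of size $k+1-2i$ with eigenvalue $d_\alpha/d_1$.

Theorem A(2) is an analogue of the Poincaré–Dulac normal form. Section 3 uses an abelianized Fox derivative. The trace argument in Section 5 is borrowed from Washington's and Sinnott's work on class numbers in cyclotomic towers.

From now on we assume $q\ne0,1$.

## 2. Normal form and proof of Theorem A

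Let $\mathbf{Sym}=\mathbb C\langle S_1,S_2,\dots\rangle$ be the free algebra with $\deg S_k=k$. Identify $\Sigma_n$ with $\mathbf{Sym}_n$ as a vector space: $\mathbf B_I$ corresponds to $S^\alpha=S_{\alpha_1}S_{\alpha_2}\cdots$, where $I$ is the set of proper partial sums of $\alpha$.

Put $\sigma(t)=1+\sum_{k\ge1}S_kt^k$. Following [KLT], define an algebra endomorphism $\theta$ by
$$\theta\sigma(t)=\sigma(qt)^{-1}\sigma(t)=1+\sigma(qt)^{-1}\sum_{j\ge1}d_jS_jt^j.\tag{1}$$
Explicitly,
$$\theta S_m=\sum_{(k_1,\dots,k_r)\vDash m}(-1)^{r-1}q^{m-k_r}d_{k_r}\,S_{k_1}\cdots S_{k_r}.\tag{2}$$
Multiplying (2) over the parts of $\alpha$ gives $1-q$ times the expansion in [GV, Theorem 2]. That theorem therefore says:
$$\theta\text{ acts on }\mathbf{Sym}_n\text{ as }(1-q)V_n(q).$$
In the basis $S^\alpha$, this map is triangular with diagonal entries $d_\alpha$.

**Proof of A(1).** If $q$ is not a root of unity, $0$ is not an eigenvalue. Otherwise the rank formula says that the rank equals the number of nonzero diagonal entries. So the geometric and algebraic multiplicities of $0$ agree.

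**Proof of A(2).** Let $x_m$ be the component of $S_m$ in the generalized $d_m$-eigenspace of $\theta$ on $\mathbf{Sym}_m$. The $S^\alpha$ with at least two parts span a stable hyperplane, and $\theta$ acts on the quotient by $d_m$. All other generalized eigenspaces thus lie in this hyperplane, and so does $x_m-S_m$.

It follows that the products $x^\alpha=x_{\alpha_1}x_{\alpha_2}\cdots$ form a unitriangular basis. Since $\theta$ is multiplicative, $x^\alpha$ lies in the generalized $d_\alpha$-eigenspace. Using A(1) when $d_m=0$, we obtain
$$\theta x_m\in d_mx_m+\sum_{\lambda\text{ a resonance of weight }m}\mathbb C\,x^\lambda .\tag{3}$$
Multiplying these relations proves the claim.

**Proof of A(3).** Choose a two-dimensional stable subspace $W\subseteq\mathbf{Sym}_{n_0}$ on which $\theta$ is a Jordan block. Its eigenvalue is nonzero by A(1). For $k=\lfloor n/n_0\rfloor$, multiplication is a $\theta$-equivariant injection
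$$W^{\otimes k}\otimes\mathbb C S_1^{\,n-kn_0}\longrightarrow\mathbf{Sym}_n .$$
The symmetric tensors in $W^{\otimes k}$ form a Jordan block of size $k+1$, and $d_1\neq0$. ∎

By (3), **if $n_0(q)<\infty$, there is a resonance of weight at most $n_0(q)$.**

## 3. An obstruction to diagonalizability

Let $R$ be a commutative graded algebra with $R_0=\mathbb C$ and a graded algebra endomorphism, also written $\theta$. Suppose that elements $c_k\in R_k$ satisfy $\theta c_k=d_kc_k$. Put
$$a(t)=\exp\sum_{k\ge1}c_kt^k,\qquad a(qt)^{-1}=\sum_{s\ge0}e_st^s .$$
Let $M$ be the free graded $R$-module on $b_1,b_2,\dots$, with $\deg b_j=j$. Define
$$\theta(ub_m)=\theta(u)\sum_{j=1}^m e_{m-j}d_jb_j\qquad(u\in R).\tag{4}$$

**Lemma 1.** If $m<n_0(q)$, there is $\beta_m\in b_m+\sum_{j<m}R_{m-j}b_j$ with $\theta\beta_m=d_m\beta_m$.

*Proof.* Let $\chi:\mathbf{Sym}\to R$ be the algebra map sending $\sigma(t)$ to $a(t)$. It commutes with $\theta$, because $\theta a(t)=a(qt)^{-1}a(t)$. Define a linear map $\partial$ on elements of positive degree by $\partial(fS_j)=\chi(f)b_j$. By (1) and (4), $\partial\theta=\theta\partial$. Since $m<n_0(q)$, the generalized eigenvector $x_m$ is an eigenvector. Take $\beta_m=\partial x_m$. ∎

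Now let $(j,\mu_1,\dots,\mu_k)$ be a resonance of weight $m$. For $T\subseteq[k]$, put
$$\mu_T=\sum_{i\in T}\mu_i,\qquad r_T=\frac{d_{j+\mu_T}}{d_j\prod_{i\in T}d_{\mu_i}} .$$
If $r_T\ne1$ for every nonempty proper subset $T$, define
$$\Omega=\sum_{h\ge0}\ \sum_{\varnothing\subsetneq T_1\subsetneq\dots\subsetneq T_h\subsetneq[k]}\ \prod_{i=1}^h\frac{r_{T_i}}{1-r_{T_i}} .\tag{5}$$
The empty chain contributes $1$. If every factor $r_T/(1-r_T)$ is replaced by $-1$, the sum becomes $(-1)^{k-1}$, by Hall's formula for the Möbius function of the Boolean lattice.

**Lemma 2.** If $\Omega$ is defined and nonzero, then $n_0(q)\le m$.

*Proof.* Take $R=\mathbb C[\epsilon_1,\dots,\epsilon_k]/(\epsilon_1^2,\dots,\epsilon_k^2)$, with $\deg\epsilon_i=\mu_i$ and $\theta\epsilon_i=d_{\mu_i}\epsilon_i$. Put $c_s=-q^{-s}\sum_{\mu_i=s}\epsilon_i$, so that $a(qt)^{-1}=\prod_i(1+\epsilon_it^{\mu_i})$.

Suppose $m<n_0(q)$. Write the vector of Lemma 1 as
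$$\beta_m=\sum_{T\subseteq[k]}u_T\Big(\prod_{i\notin T}\epsilon_i\Big)b_{j+\mu_T},$$
and put $w_T=u_T\prod_{i\notin T}d_{\mu_i}$. Then $w_{[k]}=1$, and comparing coefficients in $\theta\beta_m=d_m\beta_m$ gives
$$w_T=r_T\sum_{T'\supseteq T}w_{T'} .$$
For nonempty proper $T$, this reads $w_T=\frac{r_T}{1-r_T}\sum_{T'\supsetneq T}w_{T'}$. Iterating gives $\sum_{T\ne\varnothing}w_T=\Omega$. Since $r_\varnothing=1$, the equation for $T=\varnothing$ says that this sum is $0$. This is a contradiction. ∎

**Corollary 3.** If there is a resonance of weight $m$ with two or three parts, then $n_0(q)\le m$.

*Proof.* For two parts, $\Omega=1$. For three parts $(a,b,c)$, put $\rho_{ab}=d_{a+b}/(d_ad_b)$, and define $\rho_{ac},\rho_{bc}$ likewise. If one of these equals $1$, there is a two-part resonance of smaller weight. Otherwise the choice $j=a$ gives
$$\Omega=\frac{1-\rho_{ab}\rho_{ac}}{(1-\rho_{ab})(1-\rho_{ac})}.$$
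If all three choices of $j$ gave $0$, all three $\rho$'s would equal $-1$. This means $q^a+q^b=q^a+q^c=q^b+q^c=2$. Then $q^a=1$, contradicting $d_a\ne0$. ∎

Let $q$ have order $N\ge6$. If $N$ is even, $(1,\frac N2+1,\frac N2+2)$ is a resonance, because $(1-q)(1+q)(1+q^2)=1-q^4$. If $p$ is an odd prime dividing $N$ and $p<N$, then
$$\Big(1,\ 1+\tfrac Np,\ \dots,\ 1+(p-1)\tfrac Np\Big)\tag{6}$$
is a resonance of weight $p+\frac{p-1}2N$, since both $d_\lambda$ and $d_m$ equal $1-q^p$. Corollary 3 now proves the last sentence of Theorem B.

## 4. Prime-power orders

Let $q$ have order $N=p^e$ with $e\ge1$. Diagonalizability is invariant under Galois conjugation, so we take $q=\exp(2\pi i/N)$. Write $v$ for the $p$-adic valuation of an integer.

### Upper bounds

For $p=2$ and $e\geq3$, we have already shown $n_0(q)\le N+4$.

For odd $p$ and $e\ge2$, apply Lemma 2 to (6) with $j=1$ and $k=p-1$. If $p\nmid u$, then $d_u$ has valuation $1$ at the prime $(1-q)$. For nonempty proper $T$, we have $j+\mu_T\equiv1+|T|\not\equiv0\pmod p$. So $r_T$ has valuation $-|T|<0$, and $r_T/(1-r_T)\equiv-1$ modulo that prime. Thus $\Omega\equiv\pm1$, and $n_0(q)\le p+\frac{p-1}2N$.

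### The structure of resonances

We use the classical fact that the numbers $|d_u|$, for $u\in(\mathbb Z/N)^\times/\{\pm1\}$, are multiplicatively independent. Indeed, the cyclotomic units $|d_u/d_1|$ with $u\ne\pm1$ are independent [W, Lemma 8.1 and Theorem 8.2], and $d_1$ is not a unit.

Arrange the nonzero residues modulo $N$ in a forest. If $p\mid x$, the children of $x$ are the $p$ solutions of $py=x$. Then $d_x$ is the product of the $d_y$ over these children. Let $C_x$ be the set of units at or below $x$. We have
$$|C_x|=p^{v(x)},\qquad d_x=\prod_{u\in C_x}d_u .$$

Let $\lambda$ be a resonance of weight $m$. By independence, $C_m$ and the multiset union of the $C_{\lambda_i}$ agree up to signs. In particular,
$$p^{v(m)}=\sum_i p^{v(\lambda_i)}.\tag{7}$$

Suppose in addition that $2m\not\equiv0\pmod N$. Then $C_m$ and $C_{-m}=-C_m$ are disjoint. Any two sets $C_x$ are nested or disjoint, so each $C_{\lambda_i}$ lies in $C_m$ or in $C_{-m}$. For suitable signs, the sets $C_{\pm\lambda_i}$ therefore partition $C_m$. In other words:

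$(\ast)$ The residues $\pm\lambda_i$ are the leaves of a tree grown from $m$ by repeatedly replacing a leaf by all its children.

### Prime order and order 4

If $N$ is prime, (7) is impossible, since $N\nmid m$. So $n_0(q)=\infty$.

The equation $d_{a+b}=d_ad_b$ is equivalent to $q^{-a}+q^{-b}=2$. On the unit circle it forces $q^a=1$. Hence every resonance has at least three parts. For $p=2$, equation (7) then gives $4\mid m$. Thus $N=4$ admits no resonance, and again $n_0(q)=\infty$.

### Lower bound for odd $p$ and $e\geq 2$

We show that every resonance has weight $m\ge p+\frac{p-1}2N$. Statement $(\ast)$ applies because $N$ is odd.

Suppose there is just one replacement. Then $\lambda$ has $p$ parts, which we may index so that $\lambda_i\equiv s_i(y+iN/p)\pmod N$. Here $s_i=\pm1$ and $v(y)=v(m)-1$. Summing modulo $p^{v(m)}$ gives $p\mid\sum s_i$, so all the signs agree. The parts are therefore distinct positive integers that are congruent modulo $N/p$. Their sum is at least $p+\frac{p-1}2N$.

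Suppose there are at least two replacements. Let $\|x\|$ be the distance from $x$ to $N\mathbb Z$. If $x$ is represented in $(-N/2,N/2)$, its children are $x/p+iN/p$ for $|i|\le\frac{p-1}2$. Hence
$$\sum_{y\text{ a child of }x}\|y\|=\frac{\|x\|}p+\frac{p^2-1}{4p}N .$$
After the first replacement, the sum of $\|\cdot\|$ over the leaves exceeds $\frac{p^2-1}{4p}N$. Since $\|x\|<N/2$, each later replacement increases it by more than $\frac{(p-1)^2}{4p}N$. Therefore $m\ge\sum\|\lambda_i\|>\frac{p-1}2N$. As $p\mid m$, the bound follows.

### Lower bound for $p=2$ and $e\ge3$

Suppose a resonance has weight $m<N+4$. Since $4\mid m$ and $N\nmid m$, we have $m<N$.

First let $m=N/2$. For positive $a,b$ with $a+b\le N/2$, convexity gives
$$\frac{|d_{a+b}|}{|d_ad_b|}=\frac12\Big(\cot\frac{\pi a}N+\cot\frac{\pi b}N\Big)\ge\cot\frac{\pi(a+b)}{2N}\ge1 .$$
The last inequality is strict if $a+b<N/2$. Since $\lambda$ has at least three parts, $|d_m|>|d_\lambda|$, a contradiction.

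Otherwise $(\ast)$ applies. Two parts corresponding to sibling leaves have sum or difference $N/2$, so their sum is at least $N/2$. Hence there is exactly one such pair, say $\lambda_1\le\lambda_2$, and the internal vertices form a path. We can then order the parts so that their valuations are
$$h,\ h,\ h+1,\ h+2,\ \dots,\ v(m)-1,$$
and $\lambda_3\equiv\pm(2\lambda_1+N/2)\pmod N$. In particular $v(N/2)\geq v(m)\geq h+2$.

* If $\lambda_1+\lambda_2=N/2$, then $\lambda_3$ is the unique term of least valuation in $m=N/2+\lambda_3+\cdots$. So $v(m)=h+1$, a contradiction.
* If $\lambda_2=\lambda_1+N/2$, then $s=\lambda_1+\lambda_2$ exceeds $N/2$, and $\lambda_3\in\{s,N-s\}$. So $m\ge N$, a contradiction.

This proves Theorem B for prime powers.

## 5. Orders that are not prime powers

Now let the order $N$ of $q$ have at least two distinct prime factors. We replace (5) by a determinant, which has no denominators to control.

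Let $U=\{1\le k<N:\gcd(k,N)=1\}$. The assumption on $N$ gives
$$\prod_{k\in U}d_k=\Phi_N(1)=1 .\tag{8}$$
Let $\mathcal O=\mathbb Z[q]$, with norm map $\operatorname{Nm}:\mathcal O\to\mathbb Z$. Throughout this section, $z$ runs over the $N$-th roots of unity. For a function $f$ on $\mathcal O$, put
$$(Af)(\alpha)=\frac1N\sum_zf(\alpha+z),\qquad\Delta=A-1,\qquad L(f)=\sum_{b\ge1}\frac{(-1)^{b-1}}b(\Delta^bf)(0).$$
If $f$ is a polynomial in the coordinates of $\mathcal O$, the last sum is finite, because $\Delta$ lowers degree.

The next two propositions together give $n_0(q)<\infty$, and so complete the proof of Theorem B.

**Proposition 4.** If $n_0(q)=\infty$, then $L(\operatorname{Nm}^r)=0$ for every $r\ge1$.

*Proof.* Fix $r$, and put $D=r\sum_{k\in U}k$. Let $R$ be the polynomial ring $\mathbb C[c_k:k\in U]$, with $\deg c_k=k$, modulo all terms of degree greater than $D$. Put $\theta c_k=d_kc_k$, and set $c_k=0$ for $k\notin U$. We use the module $M$ of Section 3.

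Let $\bar M$ be the free $R$-module on $\bar b_i$, for $i\in\mathbb Z/N$. Define
$$\theta(u\bar b_i)=\theta(u)\sum_{j\in\mathbb Z/N}C_{ij}d_j\bar b_j,\qquad C_{ij}=\sum_{s\equiv i-j\ (N)}e_s .$$
The $R$-linear map $b_j\mapsto\bar b_j$ commutes with $\theta$ in each degree $m>D$. Indeed, for $u\in R_{m-j}$, the additional terms in $\theta(u\bar b_j)$ involve $\theta(u)e_s$ with $s\ge j$. These have degree at least $m$ and so vanish.

For each nonzero residue $i$, apply Lemma 1 with some $m>D$ congruent to $i$. We obtain an eigenvector $\sum_jG_{ij}\bar b_j$ with eigenvalue $d_i$, where $G_{ij}$ has constant term $\delta_{ij}$. Since $d_0=0$ and $d_i\ne0$, we have $G_{i0}=0$.

Form the matrices $G=(G_{ij})$, $C'=(C_{ij})$ and $\Lambda=\operatorname{diag}(d_i)$, all indexed by nonzero residues. The eigenvector equations read $\theta(G)C'\Lambda=\Lambda G$. Thus
$$\theta(\det G)\,\det C'=\det G .\tag{9}$$

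The full $N\times N$ matrix $C$ is circulant, with eigenvalues $a(z)^{-1}$. Their product is $1$, because $\sum_zz^k=0$ for $k\in U$. Cramer's rule gives
$$F:=\det C'=(C^{-1})_{00}=\frac1N\sum_za(z).$$
Both determinants in (9) have constant term $1$, so
$$\log F=(1-\theta)\log\det G .$$
The map $\theta$ is diagonal on monomials. By (8), it fixes $\mathbf c=\prod_{k\in U}(c_k^r/r!)$. Hence the coefficient of $\mathbf c$ in $\log F$ is zero.

On the other hand,
$$F^b=N^{-b}\sum_{z_1,\dots,z_b}\exp\sum_{k\in U}c_k(z_1^k+\dots+z_b^k).$$
The sums $z_1^k+\dots+z_b^k$ are the Galois conjugates of $z_1+\dots+z_b$. So the coefficient of $\mathbf c$ in $F^b$ is $(A^b\operatorname{Nm}^r)(0)$. Its coefficient in $\log F$ is therefore $L(\operatorname{Nm}^r)$. ∎

**Proposition 5.** There is an $r\ge1$ with $L(\operatorname{Nm}^r)\ne0$.

*Proof.* Suppose not. Fix a prime $p\mid N$ and an odd prime $\ell\nmid N$. Fix embeddings of $\overline{\mathbb Q}$ into $\mathbb C_\ell$ and $\mathbb C_p$. We sum the series $L$ in $\mathbb C_\ell$, and obtain a contradiction from $p$-adic valuations.

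**Step 1: an $\ell$-adic bound.** Put
$$(Xf)(\alpha)=\alpha f(\alpha),\qquad (A'f)(\alpha)=\frac1N\sum_zzf(\alpha+z).$$
Then $\Delta X=X\Delta+A'$, and $A'$ commutes with $\Delta$. Consequently
$$\tfrac1b(\Delta^bXf)(0)=(A'\Delta^{b-1}f)(0).$$
Neither $A'$ nor $\Delta$ increases the $\ell$-adic supremum norm. So every term of the series $L(Xf)$ has absolute value at most $\sup|f|_\ell$.

**Step 2: indicators of ideals.** Let $\mathfrak l_1,\dots,\mathfrak l_g$ be the primes of $\mathcal O$ above $\ell$. They are unramified and have a common residue degree $\nu$. For $\mathbf j\in\mathbb Z_{\geq0}^g$, put $\mathfrak a_{\mathbf j}=\prod_i\mathfrak l_i^{j_i}$. Its indicator function $1_{\mathbf j}$ is the average of the additive characters $\psi$ of $\mathcal O/\mathfrak a_{\mathbf j}$.

Each such character satisfies $A\psi=\eta_\psi\psi$, where $\eta_\psi=\frac1N\sum_z\psi(z)$. The values of $\psi$ are $\ell$-power roots of unity, so $|\eta_\psi-1|_\ell<1$. In particular $\eta_\psi\ne0$, and $L(1_{\mathbf j})$ converges to
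$$L(1_{\mathbf j})=\operatorname{avg}_\psi\log_\ell\eta_\psi .$$
Define
$$\varepsilon_{\mathbf j}=\operatorname{avg}_\psi\,v_p\Big(\sum_z\psi(z)\Big).$$
Every finite $\mathbb Q$-linear relation among the $L(1_{\mathbf j})$ also holds among the numbers
$$\operatorname{avg}_\psi v_p(\eta_\psi)=\varepsilon_{\mathbf j}-v_p(N).$$
To see this, clear denominators. The relation says that a product of integer powers of the $\eta_\psi$ has $\ell$-adic logarithm zero. This product is a principal unit, so it is a root of unity. Its $p$-adic valuation is therefore zero.

**Step 3: relations.** Put $w(\alpha)=\sum_iv_{\mathfrak l_i}(\alpha)$, with $w(0)=\infty$. Define
$$\gamma_0(t)=1,\qquad\gamma_j(t)=t^j-t^{j-1}\ \ (j\ge1),\qquad\gamma_{\mathbf j}=\prod_i\gamma_{j_i}.$$
With the convention $t^\infty=0$, telescoping gives the formal identity
$$t^{w(\alpha)}=\sum_{\mathbf j}\gamma_{\mathbf j}(t)\,1_{\mathbf j}(\alpha).\tag{10}$$
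The coefficient of $t^k$ expresses $1_{\{w=k\}}$ as a finite integer combination of the $1_{\mathbf j}$. So $L(1_{\{w=k\}})$ converges. We claim that it is zero.

We have $1_{\{w=k\}}=h\circ\operatorname{Nm}$, where $h$ is the indicator of $\ell^{\nu k}\mathbb Z_\ell^\times$. The function $h(x)/x$, extended by $0$ at $0$, is continuous on $\mathbb Z_\ell$. Given $\delta>0$, Mahler's approximation theorem provides a polynomial $P\in\mathbb Q_\ell[x]$ uniformly within $\delta$ of it. Since $\alpha$ divides $\operatorname{Nm}\alpha$ in $\mathcal O$,
$$h\circ\operatorname{Nm}-\operatorname{Nm}\cdot P(\operatorname{Nm})=Xf\qquad\text{with }\sup|f|_\ell\le\delta .$$
By assumption, $L(\operatorname{Nm}\cdot P(\operatorname{Nm}))=0$. Step 1 gives $|L(1_{\{w=k\}})|_\ell\le\delta$, which proves the claim.

Taking $\alpha=0$ in (10) gives $\sum_{\mathbf j}\gamma_{\mathbf j}=0$. The claim and Step 2 now yield the formal identity
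$$\sum_{\mathbf j}\gamma_{\mathbf j}(t)\,\varepsilon_{\mathbf j}=0 .\tag{11}$$

**Step 4: $\varepsilon_{\mathbf j}\to0$ as $\max_i j_i\to\infty$.** Let $K$ be obtained from $\mathbb Q_p$ by adjoining the $\ell$-th roots of unity. Let $H$ be the finite group of all $\ell$-power roots of unity in $K$.

Adjoining further $\ell$-power roots of unity to $K$ gives Galois extensions of $\ell$-power degree. If $\xi\notin H$ is such a root, an element of order $\ell$ in $\operatorname{Gal}(K(\xi)/K)$ multiplies $\xi$ by a nontrivial $\ell$-th root of unity. So $\xi$ has trace zero. Thus averaging over the Galois group fixes $H$ and kills all other $\ell$-power roots of unity. It does not decrease $v_p$, since $\ell\ne p$.

Apply this to $\psi(-y)\sum_z\psi(z)$, where $y^N=1$. We get
$$0\le v_p\Big(\sum_z\psi(z)\Big)\le v_p\Big(\sum_{z:\ \psi(z-y)\in H}\psi(z-y)\Big).\tag{12}$$
Since $\sum_z\psi(z)\ne0$, the sum on the right is nonzero for some $y$. It is a sum of at most $N$ elements of $H$, and there are only finitely many such sums. So $v_p(\sum_z\psi(z))\le B$ for a constant $B$ independent of $\mathbf j$ and $\psi$.

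If $\psi(z-1)\notin H$ for all $z\ne1$, then (12) with $y=1$ shows that this valuation is $0$. Put $J=\max_i j_i$. For $z\ne1$, the element $z-1$ divides $N$, so it is a unit in $\mathcal O/\mathfrak a_{\mathbf j}$ and has additive order $\ell^J$. As $\psi$ varies, $\psi(z-1)$ is therefore uniformly distributed over the $\ell^J$-th roots of unity. It follows that
$$0\le\varepsilon_{\mathbf j}\le BN|H|\,\ell^{-J}.$$

**Step 5: the contradiction.** By Step 4, $\sum_{\mathbf j}\varepsilon_{\mathbf j}<\infty$. Also $|\gamma_{\mathbf j}(t)|\le2^g$ for complex $|t|\le1$. So (11) converges uniformly on the closed unit disc, and holds at $t=1$. There every $\gamma_{\mathbf j}$ with $\mathbf j\ne\mathbf 0$ vanishes, giving $\varepsilon_{\mathbf 0}=0$. But $\varepsilon_{\mathbf 0}=v_p(N)>0$. ∎

## 6. Proof of Theorem C

### Part 1: density

Fix a composition $\mu=(\mu_1,\dots,\mu_k)$ of $s$. Consider the rational functions
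$$P_\mu(q)=\prod_i(1-q^{\mu_i}),\qquad Y(q)=\frac{P_\mu(q)-1}{P_\mu(q)-q^s}.$$
The equation $q^j=Y(q)$ implies $d_jd_\mu=d_{j+s}$.

**(a)** *There is a finite set $F_\mu$ such that, for every $j\ge1$, all solutions of $q^j=Y(q)$ outside $F_\mu$ lie in $\mathcal E$.*

Substitute $Y$ for $q^j$ in the definition of $r_T$. This gives rational functions independent of $j$:
$$r_T(q)=\frac{1-Yq^{\mu_T}}{(1-Y)\prod_{i\in T}(1-q^{\mu_i})}.$$
At $q=1+h$ we have
$$1-Y=sh+O(h^2),\qquad 1-Yq^{\mu_T}=(s-\mu_T)h+O(h^2).$$
So $r_T$ has a pole at $1$ for each nonempty proper $T$. Hence (5) defines a rational function $\Omega(q)$ with $\Omega(1)=(-1)^{k-1}\ne0$.

Let $F_\mu$ consist of $0$ and the zeros and poles of $P_\mu$, $P_\mu-q^s$, $1-Y$, $\Omega$, and the $1-r_T$ for nonempty proper $T$. Outside this set Lemma 2 applies, proving (a).

**(b)** *If $0<|u|<1$ and $P_\mu(u)$ is a root of unity, then $u$ and $1/u$ lie in the closure of $\mathcal E$.*

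Repeating $\mu$ several times, we may assume that $P_\mu(u)=1$ and that $k$ is even. Then $Y(u)=0$. By Rouché's theorem, any small disc about $u$ contains a solution of $Y(q)=q^j$ for large $j$. This solution differs from $u$, so it avoids $F_\mu$ if the disc is small enough.

Since $k$ is even, $P_\mu(1/u)=u^{-s}$, so $1/Y$ vanishes at $1/u$. The same argument applies to the equation $1/Y(q)=q^{-j}$.

**(c)** *The points $u$ in (b) are dense in the unit disc.*

Any nonempty open subset contains a nonzero point whose argument is an irrational multiple of $\pi$. On a small disc $\mathcal D$ about it, we have $|1-u^a|>1>|1-u^b|$ for suitable $a,b\ge1$.

The positive continuous function $-\log|1-u^a|/\log|1-u^b|$ is not constant on $\mathcal D$. If it had a constant value $c$, the harmonic function $\log|1-u^a|+c\log|1-u^b|$ would vanish on the whole unit disc. But it is negative on $(0,1)$.

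The ratio therefore takes a positive rational value $y/x$, with $x,y$ positive integers. Then $(1-u^a)^x(1-u^b)^y$ has modulus $1$ somewhere in $\mathcal D$. By the open mapping theorem, it takes a root of unity as a value in $\mathcal D$. This proves (c), and density follows.

### Part 2: arithmetic restrictions

A resonance makes $q$ a root of the integer polynomial $d_m-d_\lambda$. This polynomial is nonzero, since it has a simple zero at $1$. So $\mathcal E$ consists of algebraic numbers.

We use Schinzel's theorem [S]. If $A,B$ are nonzero coprime algebraic integers and $A/B$ is not a root of unity, then for every $m$ exceeding a bound depending only on the degree of $A/B$, some prime ideal divides $A^m-B^m$ but no $A^k-B^k$ with $1\le k<m$.

Every nonzero algebraic $q$ can be written as $A/B$ with $A,B$ coprime integers of a suitable number field. A resonance reads
$$B^m-A^m=\prod_i(B^{\lambda_i}-A^{\lambda_i}).$$
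So for $q$ of a fixed degree and not a root of unity, the weights of resonances are bounded. Only finitely many polynomials $d_m-d_\lambda$ remain. There are also only finitely many roots of unity of each degree.

For positive $q\ne1$, we have $|d_{a+b}|>|d_ad_b|$. Indeed, $d_{a+b}>d_a>d_ad_b>0$ if $q<1$, while the difference is $q^a+q^b-2>0$ if $q>1$. So positive $q$ admit no resonance.

### Part 3: rational parameters

It remains to consider negative rational $q\ne-1$. By Zsigmondy's theorem [Z], for each $m'\ge3$ other than $6$ there is a prime modulo which $|q|$ has order $m'$. This prime is necessarily odd.

Given $m\ge4$, take
$$m'=\begin{cases}2m&\text{if }m\text{ is odd},\\ m/2&\text{if }m\equiv2\pmod4,\\ m&\text{if }4\mid m.\end{cases}$$
Then $q$ has order $m$ modulo that prime, which excludes a resonance of weight $m$.

In weights $2$ and $3$, the compositions $(1,1)$ and $(1,1,1)$ require $q=0$. The compositions $(1,2)$ and $(2,1)$ are resonances exactly when $q=-\frac12$. Corollary 3 gives $n_0(-\frac12)=3$.

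### Part 4: the Jordan form at $q=-\frac12$

By Part 3 and (3), $\theta x_m=d_mx_m$ for all $m\ne3$. Formula (2) gives
$$x_1=S_1,\qquad x_2=S_2-\tfrac12S_1^2,\qquad x_3=S_3-\tfrac16S_1^3 .$$
With $y=\frac13(x_1x_2-x_2x_1)$, it also gives
$$\theta x_3=\tfrac98(x_3+y),\qquad\theta y=\tfrac98y .$$

The words in $y,x_1,x_2,\dots$ with no factor $x_1x_2$ form a basis of $\mathbf{Sym}$. Indeed, replacing each $y$ by $x_1x_2$ is a bijection onto all words in the $x_i$. It sends each word to the lexicographically least term of its expansion.

Group these basis words by the composition $\alpha$ formed by the degrees of their letters. The compositions that occur are those with no consecutive parts $1,2$. If $\alpha$ has $k$ parts equal to $3$, its group spans a stable subspace on which $\theta$ acts as
$$d_\alpha\begin{pmatrix}1&1\\0&1\end{pmatrix}^{\otimes k}.$$
By the Clebsch–Gordan rule, this has $\binom ki-\binom k{i-1}$ blocks of size $k+1-2i$ for $0\le i\le k/2$. Dividing by $d_1$ completes the proof. ∎

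## 7. What remains open

For orders $N$ that are not prime powers, we have not determined $n_0(q)$ exactly, and Section 5 gives no explicit bound on it. We also do not know whether, for $q\ne0$, every resonance whose parts are not all equal forces a nontrivial Jordan block.
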